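\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gproj}{Gproj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\umod}{\underline{mod}}

\newcommand{\gr}{\mathrm{gr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
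\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\title[Derived tame algebras]{Derived tame algebras and \\ their
repetitive algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

In this paper $k$ is an algebraically closed field of arbitrary
characteristic. Algebras, other than repetitive and free ones, are
finite dimensional over $k$. Modules are finite dimensional left
modules, and functors are $k$-linear. We write $D$ for $\Hom_k (-,
k)$, $\otimes$ for $\otimes_k$, and $[i, j]$ for the set of integers
$l$ with $i \leq l \leq j$.

\section*{Introduction}

There are two ways of saying that the bounded derived category
$\calD^b (A)$ of an algebra $A$ is tame. The first rests on the
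Happel functor~\cite{Happel1988}, a full embedding of $\calD^b (A)$
into the stable category $\umod \hat{A}$ of the repetitive algebra
$\hat{A}$. If $A$ has finite global dimension, then this functor is
an equivalence, and de la Pe\~na~\cite{delaPena1998} studied such
algebras under the assumption that $\hat{A}$ is tame. The second way
is due to Geiss and Krause~\cite{GeissKrause2002}. They call $A$
derived tame if the indecomposable complexes with given dimensions of
the cohomology groups lie in finitely many one-parameter families.
For this notion Bekkert and Drozd~\cite{BekkertDrozd2003} obtained a
tame--wild dichotomy.

Geiss and Krause proved that $A$ is derived tame if $\hat{A}$ is
tame, and that the converse holds if $A$ has finite global dimension.
To our knowledge, the converse for arbitrary algebras has remained
open. The difficulty is that in infinite global dimension the Happel
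functor is never dense, so a wild family of $\hat{A}$-modules might
avoid its image. The answer is known for special classes, such as the
derived discrete algebras~\cite{Vossieck2001} and the gentle
algebras~\cite{Ringel1997}. The known implication is used in the
recent work of Fonseca and Xin on monomial
algebras~\cite{FonsecaXin2026}.

Gentle algebras are the basic examples of derived tame algebras which
may have infinite global dimension, and their homological behaviour
is very restricted. They are Gorenstein by a theorem of Geiss and
Reiten~\cite{GeissReiten2005}. Kalck~\cite{Kalck2015} showed that
their singularity categories are finite products of orbit categories
$\calD^b (k) / [m]$, and Chen and Lu~\cite{ChenLu2019} that their
Cohen--Macaulay Auslander algebras are again gentle. There are
analogous results for skewed-gentle algebras (see for
example~\cite{ChenLu2015}). All of these depend on an explicit
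presentation by a quiver with relations.

We prove that an arbitrary algebra $A$ is derived tame if and only if
$\hat{A}$ is tame. We also show that the homological properties above
follow from derived tameness alone. Every derived tame algebra is
Gorenstein, its singularity category is a finite product of
categories $\calD^b (k) / [m]$, and its Cohen--Macaulay Auslander
algebra is derived tame. Consequently, the derived tame algebras are
exactly the algebras $e B e$, where $B$ is derived tame of finite
global dimension and $e \in B$ is an idempotent. This reduces their
classification to the case of finite global dimension. The statements
are collected in Section~\ref{sect_main}.

Our starting point is the method of
Bobi\'nski~\cite{Bobinski2009}. He found the almost split triangles
of perfect complexes over a gentle algebra by locating these
complexes among the $\hat{A}$-modules, using the Happel functor and
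syzygies over $\hat{A}$. We show that, for any algebra, the part of
$\umod \hat{A}$ occupied by the perfect complexes already controls
the representation type of $\hat{A}$. Given an $\hat{A}$-module, we
take its second syzygy and delete the component of lowest degree.
Nothing is lost, because this component of a second syzygy can be
recovered from the next two. After finitely many such steps we arrive
at the image of a perfect complex. The same procedure turns complexes
of Gorenstein projective modules into perfect complexes. Truncations
of graded resolutions were used in a related way by
Orlov~\cite{Orlov2009}, and the recovery step is an analogue of the
fact that a graded module of depth at least two is determined by its
truncations.

Section~\ref{sect_prelim} contains a criterion which excludes derived
tameness. In Section~\ref{sect_graded} we study truncated syzygies,
and in Section~\ref{sect_Happel} we combine them with the Happel
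functor. Section~\ref{sect_sing} deals with the singularity category
and Section~\ref{sect_Gproj} with complexes of Gorenstein projective
modules. In Section~\ref{sect_main} we put the results together. Our
reference for derived categories and repetitive algebras
is~\cite{Happel1988}.

\section{Preliminaries on derived tameness} \label{sect_prelim}

Let $A$ be an algebra. We denote by $\calC^b (A)$ the category of
bounded complexes of $A$-modules. A complex is called perfect if it
is quasi-isomorphic to a bounded complex of projective modules.

Following~\cite{GeissKrause2002}, we call $A$ derived tame if for
each finitely supported sequence $(h_i)_{i \in \bbZ}$ of nonnegative
integers there exist a localization $R = k [t, f^{-1}]$ and finitely
many bounded complexes $C_1$, \ldots, $C_p$ of $A$-$R$-bimodules,
free of finite rank over $R$, with the following property. Up to
isomorphism, all but finitely many indecomposable $X \in \calD^b (A)$
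with $\dim H^i X = h_i$ for all $i$ are of the form $C_j \otimes_R S$
for a simple $R$-module $S$. Applying $\Hom_R (-, R)$ we see that
$A^{\op}$ is then derived tame as well.

Let $\Gamma$ be the path algebra of the five subspace quiver. Thus a
$\Gamma$-module $U$ consists of vector spaces $U_0$, \ldots, $U_5$
and linear maps $\varphi_j : U_j \to U_0$, $j \in [1, 5]$. We use the
theorem of Drozd~\cite{Drozd1980} in the following form: if an
algebra $H$ is not tame, then there is an exact functor $G : \mod
\Gamma \to \mod H$ such that $G U \simeq G U'$ implies $U \simeq U'$.
This is obtained from the usual form by composing with a full exact
embedding of $\mod \Gamma$ into $\mod k \langle x, y \rangle$.

By a \emph{wild functor} for $A$ we mean an exact functor $F : \mod
\Gamma \to \calC^b (A)$ such that, for all $X \in \calD^b (A)$ and $d
\in \bbN$, there are only finitely many isomorphism classes of
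$d$-dimensional modules $U$ with $F U \simeq X$ in $\calD^b (A)$. We
do not require $F$ to preserve indecomposability.

An exact functor $F : \mod \Gamma \to \calC^b (A)$ is isomorphic to
$F \Gamma \otimes_\Gamma -$, and the terms of $F \Gamma$ are
projective over $\Gamma$. Hence all $F U$ are concentrated in one
finite interval of degrees, and the total dimension of $F U$ is
bounded by a constant multiple of $\dim U$. Moreover, if $U$ runs
through the space of representations with a given dimension vector,
then the $F U$ form a family. Here by a family over a variety we mean
a bounded complex of vector bundles with a compatible action of $A$.

For $X \in \calC^b (A)$ let $\bp X$ be the total complex of the bar
resolution of $X$. Let $\bp_N X$ be obtained from $\bp X$ by deleting
the terms of degree less than $- N$. The functor $\bp_N$ is exact,
takes families to families, and its values are bounded complexes of
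projective modules. If $X$ is concentrated in degrees greater than $-
N$, then $X$ is isomorphic in $\calD^b (A)$ to the canonical
truncation $\tau_{> - N} \bp_N X$. Replacing $F$ by $\bp_N F$ for a
large $N$ we get the following.

\begin{lemma} \label{lemma_projective}
If there is a wild functor for $A$, then there is one whose values
are complexes of projective modules. \qed
\end{lemma}

The next lemma is a version of the usual dimension count which
separates tame from wild.

\begin{lemma} \label{lemma_count}
If there is a wild functor for $A$, then $A$ is not derived tame.
\end{lemma}

\begin{proof}
Suppose that $F$ is a wild functor and $A$ is derived tame. For $m
\geq 1$ let $\calV$ be the space of representations of $\Gamma$ with
$U_0 = k^{2 m}$ and $U_1 = \cdots = U_5 = k^m$. Then $\dim \calV = 10
m^2$, and the isomorphism classes are the orbits of a group of
dimension $9 m^2$. There is $c$, independent of $m$, such that $F U$
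has total dimension at most $c m$ for each $U \in \calV$. Thus $F U$
has at most $c m$ indecomposable summands in $\calD^b (A)$, and only
finitely many sequences $(h_i)$ occur for these summands. Forming
direct sums of one-parameter families and of single complexes, we get
a family $(Y_s)_{s \in \calS}$ over a (reducible) variety $\calS$
with $\dim \calS \leq c m$, such that the set
\[
\calZ := \{ (U, s) \in \calV \times \calS \mid \text{$F U \simeq Y_s$
in $\calD^b (A)$} \}
\]
projects onto $\calV$.

Choose $N$ such that all $F U$ and $Y_s$ are concentrated in degrees
greater than $- N$. Then $(U, s) \in \calZ$ if and only if some chain
map $\bp_N F U \to Y_s$ induces isomorphisms on $H^i$ for all $i > -
N$. Hence $\calZ$ is constructible by Chevalley's theorem. Each fibre
of $\calZ \to \calS$ is a finite union of orbits. Therefore $10 m^2
\leq \dim \calZ \leq 9 m^2 + c m$, which fails for $m > c$.
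\end{proof}

Some of our wild functors will be mapping cones. Let $Q$ be a finite
quiver without oriented cycles. Assume that for each vertex $v$ we
are given a morphism $\theta_v : X_v \to Y_v$ in $\calD^b (A)$, where
\[
H^i X_v = 0 \text{ for $i \leq 1$} \qquad \text{and} \qquad H^i Y_v =
0 \text{ for $i \geq 1$},
\]
and for each arrow $\gamma : v \to w$ a morphism $\theta_\gamma : X_v
\to Y_w$. For a representation $U$ of $Q$ we put
\[
\theta_U := \sum_v \theta_v \otimes \Id_{U_v} + \sum_\gamma
\theta_\gamma \otimes U_\gamma : \bigoplus_v X_v \otimes U_v \to
\bigoplus_v Y_v \otimes U_v.
\]
We write $\theta_U \simeq \theta_{U'}$ if $\beta \theta_U =
\theta_{U'} \alpha$ for some isomorphisms $\alpha$ and $\beta$ in
$\calD^b (A)$.

\begin{lemma} \label{lemma_cone}
If $Q$ is wild and $\theta_U \simeq \theta_{U'}$ implies $U \simeq
U'$, then $A$ is not derived tame.
\end{lemma}

\begin{proof}
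Replace each $X_v$ by a sufficiently long canonical truncation of its
projective resolution, and represent all $\theta_v$ and
$\theta_\gamma$ by chain maps. The mapping cone $C_U$ of $\theta_U$
is then an exact functor of $U$ with values in $\calC^b (A)$. By the
assumption on cohomology, the triangle
\[
\bigoplus_v Y_v \otimes U_v \to C_U \to \bigoplus_v X_v [1] \otimes
U_v \to \bigoplus_v Y_v [1] \otimes U_v
\]
is the truncation triangle of $C_U$ for the standard $t$-structure.
Such triangles are functorial, so $C_U \simeq C_{U'}$ in $\calD^b
(A)$ implies $\theta_U \simeq \theta_{U'}$, hence $U \simeq U'$.
Composing with a functor $\mod \Gamma \to \mod k Q$ from Drozd's
theorem we get a wild functor, and Lemma~\ref{lemma_count} applies.
\end{proof}

Finally, an $A$-module is called Gorenstein projective if it is the
image of a differential in an acyclic complex of projective modules
which stays acyclic under $\Hom_A (-, A)$. The category $\Gproj A$ of
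these modules contains $\proj A$ and is closed under direct sums,
direct summands, and kernels of epimorphisms. Its objects $M$ satisfy
$\Ext_A^n (M, A) = 0$ for $n > 0$.

\section{Truncated syzygies of graded modules} \label{sect_graded}

In this section $A$ is an arbitrary algebra and $E$ is one of the
bimodules $A$ and $D A$. Let $\Lambda := A \ltimes E$ be the trivial
extension, graded with $A$ in degree $0$ and $E$ in degree $1$. We
denote by $\gr$ the category of finite dimensional graded
$\Lambda$-modules. By $\gr_{\geq a}$, $\gr_{\leq b}$, and $\gr_{[a,
b]}$ we denote the subcategories of modules concentrated in the
indicated degrees.

Put $L := \Hom_A (E, -)$, a left exact endofunctor of $\mod A$. An
object $X$ of $\gr$ is a sequence of $A$-modules $X_i$, almost all
zero, with maps $\delta_i : X_i \to L X_{i + 1}$ such that $L
(\delta_{i + 1}) \delta_i = 0$. Hence $\gr = \calC^b (A)$ if $E = A$,
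and $\gr = \mod \hat{A}$ if $E = D A$.

For $P \in \proj A$ and $i \in \bbZ$ let $P (i)$ be the module
$\Lambda \otimes_A P$ generated in degree $i$. It has $P$ in degree
$i$ and $E \otimes_A P$ in degree $i + 1$. For both choices of $E$
the map $\delta_i : P \to L (E \otimes_A P)$ is an isomorphism. The
projective objects of $\gr$ are the finite direct sums of the modules
$P (i)$. For $E = A$ they are the contractible bounded complexes of
projective modules, and for $E = D A$ they coincide with the
injective objects. We write $X \sim Y$ if $X$ and $Y$ become
isomorphic after adding projective objects. Equivalently, they are
isomorphic in the stable category.

We use the functorial syzygy
\[
\Omega X := \Ker (\Lambda \otimes X \to X).
\]
The functor $\Omega$ is exact and preserves $\gr_{\geq a}$. For $X
\in \gr$ we have the submodule $X_{> a} := \bigoplus_{i > a} X_i$,
which is also an exact functor of $X$.

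Let $\calX := \gr$ if $E = D A$, and let $\calX$ consist of the
bounded complexes of Gorenstein projective modules if $E = A$. In
both cases $\calX$ is closed under $\Omega$ and $(-)_{> a}$.

\begin{lemma} \label{lemma_Omega}
If $X, Y \in \calX$ and $\Omega X \sim \Omega Y$, then $X \sim Y$.
\end{lemma}

\begin{proof}
The syzygy functor on the stable category is fully faithful on the
objects $X$ such that $\Ext_{\gr}^1 (X, -)$ vanishes on the
projective objects. If $E = D A$, then every object has this
property. If $E = A$, then $\Hom_{\gr} (-, P (i)) \simeq \Hom_A
((-)_{i + 1}, P)$, and the functor $(-)_{i + 1}$ is exact and
preserves projectivity. Thus $\Ext_{\gr}^1 (X, P (i)) \simeq \Ext_A^1
(X_{i + 1}, P) = 0$ for $X \in \calX$.
\end{proof}

For $a \in \bbZ$ we define an exact functor
\[
\Phi_a : \gr_{\geq a} \to \gr_{\geq a + 1}, \qquad \Phi_a X :=
(\Omega^2 X)_{> a}.
\]
It need not preserve projective objects. The main observation of the
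paper is that it nevertheless reflects the relation $\sim$ on
$\calX$.

\begin{lemma} \label{lemma_saturated}
If $X, Y \in \calX \cap \gr_{\geq a}$ and $\Phi_a X \sim \Phi_a Y$,
then $X \sim Y$.
\end{lemma}

\begin{proof}
We call $W \in \gr_{\geq a}$ saturated if the map
\begin{equation} \label{eq_saturated}
W_a \to \Ker \bigl( L (\delta_{a + 1}) : L W_{a + 1} \to L^2 W_{a +
2} \bigr)
\end{equation}
induced by $\delta_a$ is an isomorphism. In this case $W_a$ and
$\delta_a$ can be recovered from $W_{> a}$. Hence two saturated
modules $W$ and $W'$ with $W_{> a} \simeq W_{> a}'$ are isomorphic.

The modules $P (i)$ with $i \geq a$ are saturated. Indeed, if $i =
a$, then $\delta_a$ is invertible and the component of degree $a + 2$
is zero. If $i = a + 1$, then the component of degree $a$ is zero and
$L (\delta_{a + 1})$ is invertible. If $i > a + 1$, then both sides
of~\eqref{eq_saturated} vanish. Next, \eqref{eq_saturated} is a
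natural transformation between left exact functors of $W$, so the
kernel of a map between saturated modules is saturated. In
particular, $\Omega^2 X = \Ker (\Lambda \otimes \Omega X \to \Lambda
\otimes X)$ is saturated, and so is $\Omega^2 Y$.

Now let $\Phi_a X \oplus P' \simeq \Phi_a Y \oplus P''$ with $P'$ and
$P''$ projective. By the Krull--Schmidt theorem we may assume that
$P'$ and $P''$ have no common indecomposable summand. Then $P'$ is a
summand of $\Phi_a Y$ and $P''$ is a summand of $\Phi_a X$, so $P',
P'' \in \gr_{\geq a + 1}$. The saturated modules $\Omega^2 X \oplus
P'$ and $\Omega^2 Y \oplus P''$ therefore have isomorphic
truncations, hence they are isomorphic. It remains to apply
Lemma~\ref{lemma_Omega} twice.
\end{proof}

By induction we obtain the following.

\begin{proposition} \label{prop_Phi}
Let $a \leq 0$. The functor
\[
\Phi := \Phi_0 \Phi_{-1} \cdots \Phi_a : \gr_{[a, 0]} \to \gr_{\geq
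1}
\]
is exact. If $X, Y \in \calX \cap \gr_{[a, 0]}$ and $\Phi X \sim \Phi
Y$, then $X \sim Y$. \qed
\end{proposition}

\section{The Happel functor} \label{sect_Happel}

In this section $A$ is an arbitrary algebra and $E = D A$, so $\gr =
\mod \hat{A}$. Each $\gr_{[a, b]}$ is the module category of a finite
dimensional algebra, and $\hat{A}$ is tame if and only if all these
algebras are tame.

We identify $\mod A$ with $\gr_{[0, 0]}$. The quotient of $\calD^b
(\gr)$ by the bounded complexes of projective objects is canonically
equivalent to $\umod \hat{A}$~\cite{Rickard1989}. We use the Happel
functor in the form of the resulting composition
\[
\Psi : \calD^b (A) \to \calD^b (\gr) \to \umod \hat{A}.
\]

Let $\calT$ be the class of modules $W$ such that the $n$-th cosyzygy
in a minimal injective resolution of $W$ belongs to $\gr_{\leq 0}$
for all large $n$.

\begin{lemma} \label{lemma_T}
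If $X \in \gr_{[a, 0]}$, then $\Phi X \in \calT$.
\end{lemma}

\begin{proof}
An indecomposable injective object with socle in degree $s$ is
concentrated in degrees $s - 1$ and $s$. Hence $\gr_{\leq 0}$ is
closed under injective envelopes, and $\gr_{\leq 0} \subset \calT$.
The cone in $\umod \hat{A}$ of a map $W' \to W''$ is the cokernel of
$W' \to W'' \oplus I$, where $I$ is an injective envelope of $W'$.
This cokernel belongs to $\gr_{\leq 0}$ if $W'$ and $W''$ do. Since
$\calT$ is closed under $\sim$ and under both shifts, it follows that
$\calT$ is a triangulated subcategory of $\umod \hat{A}$.

For $j \leq 0$ and $W \in \calT \cap \gr_{\geq j}$ we have an exact
sequence
\[
0 \to \Phi_j W \to \Omega^2 W \to (\Omega^2 W)_j \to 0,
\]
whose last term is concentrated in degree $j$. Thus $\Phi_j W \in
\calT$, and the claim follows by induction.
\end{proof}

We now recognize the modules $\Phi X$ as perfect complexes. The next
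lemma is a variant of the description of the image of $\Psi$
in~\cite{GeissKrause2002} (see
also~\cite[Section~1]{HappelKellerReiten2008}, and~\cite{KrauseLe2006}
for the functor $\Hom_{\gr} (A, -)$). We need an explicit preimage,
so we give a proof.

\begin{lemma} \label{lemma_preimage}
Let $W \in \calT \cap \gr_{\geq 1}$ and let $I$ be an injective
resolution of $W$. Then the complex of $A$-modules $C := \Hom_{\gr}
(A, I)$ is perfect and $\Psi C \simeq W$.
\end{lemma}

\begin{proof}
Any two injective resolutions are homotopy equivalent, so we may
assume that $I$ is minimal. Let $J^n$ be the largest submodule of
$I^n$ which belongs to $\gr_{\leq 0}$. These modules form a
subcomplex $J$ of $I$. In a decomposition of $I^n$ into
indecomposables, $J^n$ is the sum of the summands with socle in
degree at most $0$. Hence the terms of $I / J$ are projective and
belong to $\gr_{\geq 0}$. Moreover, $I / J$ is bounded, since $W \in
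\calT$.

We denote by a lower index $i$ the complex formed by the homogeneous
components of degree $i$. The complex $J_0$ consists of the elements
of $I_0$ annihilated by $D A$, thus $J_0 = C$. For $i \leq 0$ the
complex $I_i$ is acyclic, because $W_i = 0$. Taking $i = 0$ we see
that $C$ is quasi-isomorphic to $(I / J)_0 [-1]$, which is a bounded
complex of projective $A$-modules. For $i < 0$ we have $J_i = I_i$,
so the inclusion of the subcomplex $J_0$ into $J$ is a
quasi-isomorphism. We obtain a triangle $C \to W \to I / J \to C [1]$
in $\calD^b (\gr)$, and hence $\Psi C \simeq W$.
\end{proof}

\begin{proposition} \label{prop_wild}
If $\hat{A}$ is not tame, then there is a wild functor for $A$.
\end{proposition}

\begin{proof}
After a shift of the grading, Drozd's theorem gives $a \leq 0$ and an
exact functor $G : \mod \Gamma \to \gr_{[a, 0]}$ such that $G U
\simeq G U'$ implies $U \simeq U'$.

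Every $V \in \gr$ embeds naturally into the injective object $\Hom_k
(\Lambda, V)$. Both this object and the cokernel of the embedding are
exact functors of $V$. By iteration we get a functorial injective
resolution $I (V)$. Since $\Hom_{\gr} (A, \Hom_k (\Lambda, V)) \simeq
\Hom_k (A, V_0)$, the complex
\[
C_U := \Hom_{\gr} (A, I (\Phi G U))
\]
is an exact functor of $U \in \mod \Gamma$. It is concentrated in
nonnegative degrees. By Lemmas~\ref{lemma_T}
and~\ref{lemma_preimage} it is perfect and $\Psi C_U \simeq \Phi G
U$.

Choose $N$ such that $H^i C_U = 0$ for all $i \geq N$ and the six
simple modules $U$. By exactness the same holds for every $U$. Let $F
U$ be obtained from $C_U$ by deleting the terms of degree greater
than $N$. Then $F : \mod \Gamma \to \calC^b (A)$ is exact and
$\tau_{< N} F U$ is quasi-isomorphic to $C_U$.

If $F U \simeq F U'$ in $\calD^b (A)$, then $C_U \simeq C_{U'}$,
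hence $\Phi G U \sim \Phi G U'$. Proposition~\ref{prop_Phi} gives $G
U \sim G U'$. The category $\gr_{[a, 0]}$ contains only finitely many
indecomposable projective objects of $\gr$. Thus each $\sim$-class
contains only finitely many isomorphism classes of objects of
$\gr_{[a, 0]}$ of bounded dimension. Since $\dim G U$ is bounded in
terms of $\dim U$, the functor $F$ is wild.
\end{proof}

\begin{corollary} \label{coro_criterion}
The following conditions are equivalent.
\begin{enumerate}

\item
$A$ is derived tame.

\item
There is no wild functor for $A$.

\item
$\hat{A}$ is tame.

\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lemma_count} shows that (1) implies (2), and
Proposition~\ref{prop_wild} that (2) implies (3). That (3) implies
(1) is the theorem of Geiss and Krause~\cite{GeissKrause2002}.
\end{proof}

\section{The singularity category of a derived tame algebra}
\label{sect_sing}

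In this section $A$ is a derived tame algebra with $r$ isomorphism
classes of simple modules.

We use the following notation. Let $M$ be an object with a finite
dimensional local endomorphism algebra, and let $V$ and $V'$ be
vector spaces. A morphism $\alpha : M \otimes V \to M \otimes V'$ is
an element of $\End (M) \otimes \Hom_k (V, V')$. By $\bar{\alpha} : V
\to V'$ we denote its reduction modulo $\rad \End (M)$. If $\alpha$
is invertible, then so is $\bar{\alpha}$.

\begin{proposition} \label{prop_Gorenstein}
We have $\pdim_A D A \leq 4 r + 1$ and $\idim_A A \leq 4 r + 1$. In
particular, $A$ is Gorenstein.
\end{proposition}

\begin{proof}
As $A^{\op}$ is derived tame, it suffices to prove the first
inequality. Suppose it fails. Then $\Ext_A^n (D A, A / \rad A) \neq
0$ for each of the $4 r + 1$ integers $n \in [2, 4 r + 2]$. Hence
there exist a simple module $S$, pairwise different integers $n_1,
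\ldots, n_5 \geq 2$, indecomposable injective modules $I_1$, \ldots,
$I_5$, and nonzero morphisms $\xi_j : I_j [- n_j] \to S$. For $U \in
\mod \Gamma$ put
\[
\theta_U := (\xi_j \otimes \varphi_j)_j : \bigoplus_{j \in [1, 5]}
I_j [- n_j] \otimes U_j \to S \otimes U_0.
\]
This morphism has the form considered in Lemma~\ref{lemma_cone}.

Let $\beta \theta_U = \theta_{U'} \alpha$ for isomorphisms $\alpha$
and $\beta$. There are no nonzero morphisms between injective modules
placed in different degrees. Thus $\alpha$ is a direct sum of
isomorphisms $\alpha_j$, and $\xi_j \otimes \bar{\beta} \varphi_j =
(\xi_j \otimes \varphi_j') \alpha_j$. Since $\xi_j \notin \xi_j \rad
\End (I_j [- n_j])$, we get $\bar{\beta} \varphi_j = \varphi_j'
\bar{\alpha}_j$ for each $j$. Hence $U \simeq U'$, and
Lemma~\ref{lemma_cone} gives a contradiction.
\end{proof}

The singularity category $\calD_{\sg} (A)$ is the quotient of
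$\calD^b (A)$ by the perfect complexes. We write $\Hom_{\sg}$ for its
morphism spaces. Since $A$ is Gorenstein, the following results of
Buchweitz~\cite{Buchweitz2021} apply (see also~\cite{Happel1991}).
The category $\calD_{\sg} (A)$ is equivalent to the stable category
of $\Gproj A$, so it is a Krull--Schmidt category with finite
dimensional morphism spaces. For modules $M$ and $N$ the natural map
\begin{equation} \label{eq_Tate}
\Ext_A^n (M, N) \to \Hom_{\sg} (M, N [n])
\end{equation}
is bijective for $n > \idim_A A$. If $M \in \Gproj A$, then it is
bijective for all $n > 0$, and $\Hom_{\sg} (M, N)$ is the space of
homomorphisms modulo those which factor through a projective module.

The proof of the next proposition uses two opposite flags. It is
related to the wildness of the Bruhat decomposition over local rings
(compare~\cite{OnnPrasadVaserstein2006}).

\begin{proposition} \label{prop_semisimple}
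Every nonzero morphism between indecomposable objects of $\calD_{\sg}
(A)$ is an isomorphism.
\end{proposition}

\begin{proof}
Suppose that $f : M \to N$ is a nonzero non-isomorphism between
indecomposable objects. We allow $M \simeq N$.

For $Z \in \{ M, N \}$ and $i \in \bbZ$ choose a Gorenstein
projective module isomorphic to $Z [- i]$ in $\calD_{\sg} (A)$, and
let $Z \langle i \rangle \in \calD^b (A)$ be this module placed in
degree $- i$. We identify $Z \langle i \rangle$ with $Z$ in
$\calD_{\sg} (A)$. The space $\Hom_{\calD^b (A)} (Z \langle i
\rangle, Z' \langle j \rangle)$ vanishes if $i > j$, and
by~\eqref{eq_Tate} it is identified with $\Hom_{\sg} (Z, Z')$ if $i <
j$. For $U \in \mod \Gamma$ put
\begin{align*}
X_U & := \Bigl( \bigoplus_{j \in [1, 5]} M \langle j - 7 \rangle
\otimes U_j \Bigr) \oplus \bigl( N \langle - 7 \rangle \otimes U_0
\bigr),
\\
Y_U & := \Bigl( \bigoplus_{j \in [1, 5]} M \langle 6 - j \rangle
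\otimes U_j \Bigr) \oplus \bigl( N \langle 0 \rangle \otimes U_0
\bigr).
\end{align*}
Then $X_U$ is concentrated in degrees at least $2$, and $Y_U$ in
degrees at most $0$. Put $V := \bigoplus_{j \in [1, 5]} U_j$ and
$\varphi := (\varphi_j)_j : V \to U_0$. In $\calD_{\sg} (A)$ both
complexes become $(M \otimes V) \oplus (N \otimes U_0)$. Lifting
$\Id_M$, $\Id_N$, and $f$ to $\calD^b (A)$, we get morphisms
$\theta_U : X_U \to Y_U$ as in Lemma~\ref{lemma_cone}, whose images
in $\calD_{\sg} (A)$ are
\[
\begin{pmatrix}
\Id & 0 \\ f \otimes \varphi & \Id
\end{pmatrix}.
\]

Let $\beta \theta_U = \theta_{U'} \alpha$ for isomorphisms $\alpha :
X_U \to X_{U'}$ and $\beta : Y_U \to Y_{U'}$ in $\calD^b (A)$. In
each complex the index attached to $N$ is smaller than those attached
to $M$. Hence the images of $\alpha$ and $\beta$ in $\calD_{\sg} (A)$
have the form
\[
\begin{pmatrix}
\alpha_{1 1} & \alpha_{1 2} \\ 0 & \alpha_{2 2}
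\end{pmatrix}
\qquad \text{and} \qquad
\begin{pmatrix}
\beta_{1 1} & \beta_{1 2} \\ 0 & \beta_{2 2}
\end{pmatrix}.
\]
The same holds for their inverses, so the diagonal entries are
invertible. Comparing the first columns of $\beta \theta_U$ and
$\theta_{U'} \alpha$ we get
\[
\beta_{1 1} + \beta_{1 2} (f \otimes \varphi) = \alpha_{1 1} \qquad
\text{and} \qquad \beta_{2 2} (f \otimes \varphi) = (f \otimes
\varphi') \alpha_{1 1}.
\]

We have $g f \in \rad \End (M)$ for each $g : N \to M$, so the first
equality gives $\bar{\beta}_{1 1} = \bar{\alpha}_{1 1}$. The
component $U_j \to U_l'$ of $\bar{\alpha}_{1 1}$ vanishes for $j >
l$, while that of $\bar{\beta}_{1 1}$ vanishes for $j < l$.
Consequently, $\bar{\alpha}_{1 1}$ is a direct sum of isomorphisms
$U_j \to U_j'$.

Next, $f \notin (\rad \End (N)) f + f (\rad \End (M))$. Indeed, $f =
u f + f v$ with $u$ and $v$ nilpotent would give $f = (1 - u)^{- n} f
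v^n$ for all $n$, hence $f = 0$. Reducing the second equality modulo
this subspace we obtain $\bar{\beta}_{2 2} \varphi = \varphi'
\bar{\alpha}_{1 1}$. Thus $U \simeq U'$, and Lemma~\ref{lemma_cone}
gives a contradiction.
\end{proof}

\begin{corollary} \label{coro_finite}
Up to isomorphism, $\calD_{\sg} (A)$ has at most $2 r$ indecomposable
objects.
\end{corollary}

\begin{proof}
For an indecomposable object $M$ and a simple module $S$ let $c_{M,
S}$ be the multiplicity of $M$ as a summand of $S$ in $\calD_{\sg}
(A)$. By Proposition~\ref{prop_semisimple} we have $\End (M) = k$ and
$c_{M, S} = \dim \Hom_{\sg} (M, S)$. Represent $M$ by an
indecomposable nonprojective Gorenstein projective module. An
epimorphism from $M$ onto a simple module $S$ does not factor through
a projective module, since otherwise $M$ would map onto the
projective cover of $S$. Thus $c_{M, S} > 0$ for some $S$. In
particular, there are only finitely many $M$.

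Hence we can choose $n > \max (1, \idim_A A)$ such that $M [n] \simeq
M$ for all $M$. By~\eqref{eq_Tate},
\[
e_{S, S'} := \dim \Ext_A^n (S, S') = \sum_M c_{M, S} c_{M, S'}
\]
for simple modules $S$ and $S'$. Let $Q$ be the quiver with vertices
$(S, 0)$ and $(S, 1)$ for each simple $S$, and with $e_{S, S'}$
arrows $(S, 0) \to (S', 1)$. Put $X_{(S, 0)} := S [- n]$, $Y_{(S, 1)}
:= S$, and $X_{(S, 1)} := 0 =: Y_{(S, 0)}$, and let the
$\theta_\gamma$ run through bases of the spaces $\Ext_A^n (S, S')$.
By Schur's lemma, $\theta_U \simeq \theta_{U'}$ implies $U \simeq
U'$. Lemma~\ref{lemma_cone} shows that the underlying graph of $Q$ is
a disjoint union of Dynkin and Euclidean graphs, so the eigenvalues
of its adjacency matrix are at most $2$. Among them are the
eigenvalues of the symmetric matrix $(e_{S, S'})$. Therefore
$\sum_{M, S} c_{M, S}^2 = \sum_S e_{S, S} \leq 2 r$, and the claim
follows.
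\end{proof}

\section{Complexes of Gorenstein projective modules}
\label{sect_Gproj}

In this section we apply Section~\ref{sect_graded} with $E = A$. Thus
$\gr = \calC^b (A)$, and $\Omega$ denotes the syzygy in the category
of complexes.

\begin{lemma} \label{lemma_terms}
If $X \in \gr_{[a, 0]}$, then $\Phi X$ is a bounded complex of
projective $A$-modules.
\end{lemma}

\begin{proof}
Consider the complexes $W$ such that $W_i$ is projective for all $i >
0$. This class contains $X$ and is closed under the truncations
$(-)_{> j}$. It is also closed under $\Omega$, since $(\Omega W)_i$
is the kernel of an epimorphism from a projective module onto $W_i$.
Hence it contains $\Phi X$, which is concentrated in positive
degrees.
\end{proof}

\begin{proposition} \label{prop_End}
If $A$ is derived tame and $M \in \Gproj A$, then $B := \End_A
(M)^{\op}$ is derived tame.
\end{proposition}

\begin{proof}
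Suppose not. By Corollary~\ref{coro_criterion} and
Lemma~\ref{lemma_projective} there is a wild functor $F$ for $B$
whose values are complexes of projective modules. After a shift we
may assume that they are concentrated in an interval $[a, 0]$. Put $G
U := M \otimes_B F U \in \calX \cap \gr_{[a, 0]}$. The functor $F$
takes short exact sequences to termwise split ones, so $G$ is exact.
Hence $\Phi G : \mod \Gamma \to \calC^b (A)$ is exact.

Assume that $\Phi G U \simeq \Phi G U'$ in $\calD^b (A)$. By
Lemma~\ref{lemma_terms} these are homotopy equivalent bounded
complexes of projective modules. They become isomorphic after adding
contractible complexes of projective modules, that is, $\Phi G U \sim
\Phi G U'$. By Proposition~\ref{prop_Phi} we have $G U \sim G U'$, so
$G U$ and $G U'$ are homotopy equivalent. Since $M \otimes_B - :
\proj B \to \add M$ is an equivalence, $F U$ and $F U'$ are homotopy
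equivalent too. It follows that $\Phi G$ is a wild functor for $A$,
contrary to Lemma~\ref{lemma_count}.
\end{proof}

\section{Derived tame algebras} \label{sect_main}

We first compare the notions of tameness.

\begin{maintheorem}[Part I: Repetitive algebras]
The following conditions are equivalent for an algebra $A$.
\begin{enumerate}

\item
$A$ is derived tame.

\item
The repetitive algebra $\hat{A}$ is tame.

\item
$A \simeq e B e$ for a derived tame algebra $B$ of finite global
dimension and an idempotent $e \in B$.

\end{enumerate}
If they hold, then $\Gproj A = \add M$ for a module $M$ which has $A$
as a direct summand, and in \textup{(3)} one may take the
Cohen--Macaulay Auslander algebra $B = \End_A (M)^{\op}$.
\end{maintheorem}

\begin{proof}
Conditions (1) and (2) are equivalent by
Corollary~\ref{coro_criterion}. Proposition~\ref{prop_End}, applied
to $B$ and its projective module $B e$, shows that (3) implies (1).

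Assume (1). By Proposition~\ref{prop_Gorenstein} and
Corollary~\ref{coro_finite}, $A$ is Gorenstein and has only finitely
many indecomposable Gorenstein projective modules. Thus $M$ exists.
The algebra $B := \End_A (M)^{\op}$ is derived tame by
Proposition~\ref{prop_End}, and $A \simeq e B e$ for the projection
$e$ onto the summand $A$.

We recall the standard proof that $B$ has finite global dimension.
Every $B$-module has a second syzygy of the form $\Hom_A (M, K)$ for
an $A$-module $K$. Since $A$ is Gorenstein, there is an exact
sequence $0 \to Y \to M' \to K \to 0$ with $M' \in \Gproj A$ and
$\pdim_A Y < \infty$~\cite{Buchweitz2021}. Splice it with a finite
projective resolution of $Y$. The functor $\Ext_A^1 (M, -)$ vanishes
on the modules of finite projective dimension, so $\Hom_A (M, -)$
turns the resulting sequence into a finite projective resolution of
$\Hom_A (M, K)$.
\end{proof}

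For $m \geq 1$ we denote by $\calD^b (k) / [m]$ the orbit category of
$\calD^b (k)$ by the $m$-th power of the shift. It is the product of
$m$ copies of $\mod k$, the shift permutes the factors cyclically,
and every triangle is a direct sum of trivial ones.

\begin{maintheorem}[Part II: Singularity categories]
Let $A$ be a derived tame algebra with $r$ isomorphism classes of
simple modules. Then $A$ is Gorenstein, of selfinjective dimension at
most $4 r + 1$, and there is a triangle equivalence
\[
\calD_{\sg} (A) \simeq \prod_{i \in [1, s]} \calD^b (k) / [m_i]
\]
for some $s \geq 0$ and positive integers $m_1$, \ldots, $m_s$ with
$m_1 + \cdots + m_s \leq 2 r$.
\end{maintheorem}

\begin{proof}
The first claim is Proposition~\ref{prop_Gorenstein}. By
Proposition~\ref{prop_semisimple} and Corollary~\ref{coro_finite},
$\calD_{\sg} (A)$ is equivalent as a $k$-linear category to a product
of at most $2 r$ copies of $\mod k$. The shift is determined up to
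isomorphism by the permutation which it induces on the factors. Let
$m_1$, \ldots, $m_s$ be the lengths of the cycles of this
permutation. Every morphism is isomorphic to a direct sum of an
identity and a zero morphism. Hence the triangles are exactly the
direct sums of trivial ones, and the equivalence follows.
\end{proof}

In particular, the setting in which~\cite{Bobinski2009} computes
almost split triangles is available for every derived tame algebra.

\begin{corollary}
Let $A$ be a derived tame algebra.
\begin{enumerate}

\item
The category $\calK^b (\proj A)$ has almost split triangles, and the
Happel functor takes them to almost split triangles in the stable
category of the tame algebra $\hat{A}$.

\item
The minimal projective resolution of every $A$-module $M$ is
eventually periodic. It is finite if and only if $\Ext_A^n (M, M) =
0$ for all large $n$.

\end{enumerate}
\end{corollary}

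\begin{proof}
For a Gorenstein algebra the category $\calK^b (\proj A)$ has almost
split triangles~\cite{Happel1991}, and the Happel functor preserves
them~\cite[Section~5]{HappelKellerReiten2008}. Thus (1) follows from
the Main Theorem.

Let $m$ be a positive common multiple of $m_1$, \ldots, $m_s$. Then
$M [m] \simeq M$ in $\calD_{\sg} (A)$. The high minimal syzygies of
$M$ are Gorenstein projective without nonzero projective summands, so
they are determined by their images in $\calD_{\sg} (A)$. This gives
the periodicity. If $\pdim_A M = \infty$, then $M$ is nonzero in
$\calD_{\sg} (A)$, and~\eqref{eq_Tate} shows that $\Ext_A^n (M, M)
\neq 0$ for all large multiples $n$ of $m$. The converse is clear.
\end{proof}

\end{document}
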